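\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newcounter{theoremintro}
\newtheorem{thmintro}[theoremintro]{Theorem}
\theoremstyle{definition}
\newtheorem{defnintro}[theoremintro]{Definition}

\title{Algebraic amenability of $C^*$-algebras and Fr\'echet algebras}
\author{Claude}
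\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra is algebraically amenable if it has almost invariant finite-dimensional subspaces. We decide when this happens for several classes of complete algebras. A separable $C^*$-algebra $A$ is algebraically amenable exactly when it has a nonzero subhomogeneous ideal; otherwise $A\oplus A$ embeds in $A$ as a right module. We also determine which separable unital $C^*$-algebras satisfy the Ore condition. A second method, based on rank functions and Baire category, shows that no weak$^*$-dense Fr\'echet subalgebra of a II$_1$ factor is algebraically amenable. It leads to complete answers for von Neumann algebras, simple unital $C^*$-algebras, convolution algebras such as $\ell^1(G)$, and separable Fr\'echet algebras without zero-divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A discrete group is either amenable, and then it has almost invariant finite subsets, or it is paradoxical. Gromov \cite{Gro99,Gro08} and Elek \cite{Ele03} carried the first half of this alternative over to algebras by counting dimensions in place of elements. We use the following form of their definition, which does not require a unit (see \cite[Section~3]{ALLW1}).

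\begin{defnintro}\label{def:amenable}
Let $B$ be a complex algebra, $\cF\subset B$ a finite set and $\varepsilon>0$. A nonzero finite-dimensional subspace $W\subset B$ is \emph{$(\cF,\varepsilon)$-F\o lner} if
\[
 \dim(aW+W)\le(1+\varepsilon)\dim W\qquad\text{for all }a\in\cF .
\]
The algebra $B$ is \emph{algebraically amenable} if such a subspace exists for all $\cF$ and $\varepsilon$.
\end{defnintro}

For algebras built from discrete data, this notion agrees with the classical one. Bartholdi \cite{Bar08} showed that $\C G$ is algebraically amenable if and only if the group $G$ is amenable. Ara, Li, Lled\'o and Wu \cite{ALLW1} proved the corresponding statement for the translation algebra of a metric space. The relation with operator algebras was studied by Ceccherini-Silberstein and Samet-Vaillant \cite{CS08} and in \cite{ALLW2}. In the latter paper it is shown that the closure of an algebraically amenable unital pre-$C^*$-algebra is a F\o lner $C^*$-algebra, and in particular has a tracial state.

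These results pass from a dense subalgebra to an analytic property of its completion. They leave open when the completion \emph{itself} is algebraically amenable. The question already arises for the CAR algebra, the hyperfinite II$_1$ factor, and the $\ell^1$-algebra of the Heisenberg group. Each of these is amenable in the analytic sense appropriate to it, and each has a dense subalgebra that is algebraically amenable. We show that none of them is algebraically amenable, and we answer the question for the classes to which they belong.

Our first result is an alternative of Tarski type. Recall that a $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded.

\begin{thmintro}[cf., Theorem~\ref{thm:alternative} and Theorem~\ref{thm:Ore}]\label{thmintro:Cstar}
Let $A$ be a nonzero separable $C^*$-algebra. Exactly one of the following holds:
\begin{enumerate}
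\item $A$ has a nonzero subhomogeneous ideal, and $A$ is algebraically amenable.
\item There are $a,s\in A$ such that $(t,b)\mapsto at-sb$ is an injective map $A\oplus A\to A$, and $A$ is not algebraically amenable.
\end{enumerate}
If $A$ is unital, then it satisfies the Ore condition if and only if its subhomogeneous ideals generate an essential ideal.
\end{thmintro}

In particular, algebraic amenability of a separable $C^*$-algebra is equivalent to the strong rank condition. For group algebras this equivalence goes back to Bartholdi and Kielak \cite{BK19}. The pair $(a,s)$ is an algebraic relative of von Neumann's operators with disjoint dense ranges (see \cite{FW71}).

A II$_1$ factor contains no such pair, and a different argument is needed. It applies to Fr\'echet algebras that need not be closed under the involution or under any functional calculus.

\begin{thmintro}[cf., Theorem~\ref{thm:tracial}]\label{thmintro:tracial}
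Let $M$ be a von Neumann algebra of type II$_1$ with a faithful normal tracial state $\tau$. Let $B\subset M$ be a weak$^*$-dense subalgebra which is a Fr\'echet algebra, continuously included in $L^2(M,\tau)$. For each $m\ge2$, a comeagre set of tuples $x\in B^m$ satisfies
\[
 \dim(x_1W+\dots+x_mW)\ \ge\ (m-1)\dim W
\]
for all finite-dimensional subspaces $W\subset M$. In particular, $B$ is not algebraically amenable.
\end{thmintro}

This theorem and its proof give four further classifications.

\begin{thmintro}[cf., Corollaries~\ref{cor:vN}, \ref{cor:simple}, \ref{cor:groups} and Theorem~\ref{thm:domain}]\label{thmintro:list}
\leavevmode
\begin{enumerate}
\item A von Neumann algebra is algebraically amenable if and only if it has a nonzero direct summand of finite type I.
\item A simple unital $C^*$-algebra is algebraically amenable if and only if it is finite-dimensional.
\item For a discrete group $G$, each of the algebras $\ell^1(G)$, $C_r^*(G)$ and $L(G)$ is algebraically amenable if and only if $G$ has a finite normal subgroup with virtually abelian quotient.
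\item A separable unital Fr\'echet algebra without zero-divisors is algebraically amenable if and only if it satisfies a polynomial identity.
\end{enumerate}
\end{thmintro}

The closest earlier results concern the free skew field. Elek \cite{Ele06} proved that it is not amenable and that amenability passes to skew subfields. Chiba \cite{Chi03} found free skew fields inside complete valued skew fields. Mai, Speicher and Yin \cite{MSY23} characterized the tuples in a tracial von Neumann algebra that generate the free skew field, and showed that maximal free entropy dimension is sufficient; see also \cite{AMTS26}. Theorem~\ref{thmintro:tracial} assumes neither a valuation nor any freeness in $M$.

The proof of Theorem~\ref{thmintro:tracial} starts from the observation that a smallest subspace violating the inequality gives a kernel vector for a linear pencil satisfying a strict form of Hall's condition. There are uncountably many such pencils, and all of them must be handled at once. We do this by showing that the nullity of a matrix over any ring with a rank function is upper semicontinuous in the \emph{Zariski} topology. This makes it possible to count parameters as one does for complex matrices.

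We do not obtain a criterion for arbitrary Banach algebras, or for arbitrary non-separable $C^*$-algebras. Example~\ref{ex:nonsep} shows that the criterion of Theorem~\ref{thmintro:Cstar} fails in the latter class.

\bigskip
\paragraph{\bf Contents:}
Section~\ref{sec:Cstar} treats separable $C^*$-algebras and is independent of the rest, apart from Lemma~\ref{lem:PI}. In Section~\ref{sec:generic} we prove a general statement about generic tuples in an algebra with a rank function (Theorem~\ref{thm:generic}). Section~\ref{sec:applications} applies it to tracial algebras and to domains.

\bigskip
\paragraph{\bf Notations:}
All algebras and dimensions are over $\C$. Ideals of $C^*$-algebras are closed and two-sided, and $I^\perp$ is the annihilator of the ideal $I$. A Fr\'echet algebra is a complete metrizable locally convex algebra with jointly continuous multiplication. We write $L(G)$ for the group von Neumann algebra. Standard facts about operator algebras can be found in \cite{Bla06,Dix77}.

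\section{Amenability and paradoxical pairs in $C^*$-algebras}\label{sec:Cstar}

In this section we prove Theorem~\ref{thmintro:Cstar}. We begin with the elementary observation behind every positive statement in the paper.

\begin{lemma}\label{lem:PI}
Let $I$ be a nonzero left ideal of an algebra $B$. Suppose there are a commutative algebra $C$ and a homomorphism $B\to M_n(C)$ whose kernel annihilates $I$. Then $B$ is algebraically amenable.
\end{lemma}

\begin{proof}
Let $\cF\subset B$ be finite and let $0\ne w\in I$. Let $W_k$ be the span of $w$ and of all products $a_1\cdots a_jw$ with $j\le k$ and $a_i\in\cF$. The image of $a_1\cdots a_j$ in $M_n(C)$ has entries which are polynomials of degree at most $k$ in a fixed finite subset of $C$. Hence $\dim W_k$ is bounded by a polynomial in $k$, and so $\liminf_k\dim W_{k+1}/\dim W_k=1$. Since $aW_k+W_k\subset W_{k+1}$ for $a\in\cF$, the claim follows.
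\end{proof}

\subsection{The alternative}

The next lemma finds room for infinitely many orthogonal elements in prescribed ideals. We count the zero algebra as subhomogeneous.

\begin{lemma}\label{lem:orthogonal}
Let $A$ be a $C^*$-algebra with no nonzero subhomogeneous ideal, and let $I_1,I_2,\dots$ be nonzero ideals of $A$. Then there are positive elements $e_j\in I_j$ of norm one with $e_ie_j=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Call a $C^*$-subalgebra $H\subset A$ \emph{large} if $H\cap I$ is not subhomogeneous for any nonzero ideal $I$ of $A$. By hypothesis, $A$ is large. It suffices to prove the following: if $H$ is large and $j$ is given, there are a positive $e\in H\cap I_j$ of norm one and a large $H'\subset H$ with $eH'=0$. The elements $e_j$ are then chosen one after another.

Since $H\cap I_j$ is not commutative, it contains an element $x$ with $\|x\|=1$ and $x^2=0$. Choose a continuous function $g\colon[0,1]\to[0,1]$ with $g(0)=1$ that vanishes on $[1/2,1]$. Working in the unitization of $H$, put
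\[
 e=2\,(x^*x-\tfrac12)_+\;,\qquad u=g(x^*x)\;,\qquad H'=\overline{uHu}\;.
\]
Then $\|e\|=1$ and $eH'=0$.

To see that $H'$ is large, fix a nonzero ideal $I$ and an integer $n$. Take an irreducible representation $\pi$ of $H\cap I$ of dimension at least $2n$, and extend it to the unitization of $H$. The kernel of $\pi(x)$ contains the range of $\pi(x)$, so it has dimension at least $n$. The operator $\pi(u)$ is the identity on this kernel. Hence the subalgebra $\overline{u(H\cap I)u}$ of $H'\cap I$, which acts irreducibly on the closure of the range of $\pi(u)$, has an irreducible representation of dimension at least $n$. As $n$ is arbitrary and subhomogeneity passes to subalgebras, $H'\cap I$ is not subhomogeneous.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $A$ be a nonzero separable $C^*$-algebra with no nonzero subhomogeneous ideal. Then there are $a,s\in A$, with $s\ge0$, such that $at=sb$ implies $t=b=0$ for all $t,b\in A$.
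\end{proposition}

\begin{proof}
Let $(t_j)$ be a dense sequence in the unit sphere of $A$ in which every term occurs infinitely often. Let $I_j$ be the ideal generated by $(t_j^*t_j-\frac14)_+$, and take $e_j\in I_j$ as in Lemma~\ref{lem:orthogonal}. Choose an irreducible representation $\pi_j$ of $A$ and a unit vector $\zeta_j$ with $\pi_j(e_j)\zeta_j=\zeta_j$. Then $\pi_j(e_i)\zeta_j=0$ for $i\ne j$.

As $\pi_j$ does not vanish on $I_j$, we have $\|\pi_j(t_j)\|>1/2$. So there are unit vectors $\xi_j,\eta_j$ with $\langle\pi_j(t_j)\xi_j,\eta_j\rangle>1/2$. By Kadison's transitivity theorem there is $y_j\in A$ with $\|y_j\|\le2$ and $\pi_j(y_j)^*\zeta_j=\eta_j$. Let $h$ be a strictly positive element of the separable $C^*$-algebra
\[
 A_0=\{z\in A: ze_j=e_jz=0\text{ for all }j\}\;,
\]
with $h=0$ if $A_0=0$. Define
\[
 a=\sum_j2^{-j}e_jy_j\;,\qquad s=h+\sum_j4^{-j}e_j\;.
\]
Then $\pi_j(a)^*\zeta_j=2^{-j}\eta_j$ and $\pi_j(s)\zeta_j=4^{-j}\zeta_j$.

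Suppose that $at=sb$ with $t\ne0$. We may assume $\|t\|=1$. For all $j$ we have
\[
 2^{-j}\langle\pi_j(t)\xi_j,\eta_j\rangle=4^{-j}\langle\pi_j(b)\xi_j,\zeta_j\rangle\;.
\]
For the infinitely many $j$ with $\|t-t_j\|<1/4$ this gives $1/4<2^{-j}\|b\|$, which is absurd. Thus $t=0$ and $sb=0$. By positivity, $hb=0$ and $e_jb=0$ for all $j$. So $bb^*$ is an element of $A_0$ annihilated by $h$, and therefore $b=0$.
\end{proof}

We state the alternative under a weaker hypothesis than separability, so that it covers uniform Roe algebras.

\begin{theorem}\label{thm:alternative}
Let $A$ be a nonzero $C^*$-algebra with a separable essential ideal. Then the following conditions are equivalent:
\begin{enumerate}
\item $A$ is algebraically amenable.
\item For every $n\ge1$, no $n\times(n+1)$ matrix over $A$ defines an injective map $A^{n+1}\to A^n$.
\item There are no $a,s\in A$ for which $(t,b)\mapsto at-sb$ is injective on $A^2$.
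\item $A$ has a nonzero subhomogeneous ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): Let $\cF$ be the set of entries of such a matrix, and let $W$ be $(\cF,\varepsilon)$-F\o lner. The matrix maps $W^{n+1}$ into $(W+\sum_{a\in\cF}aW)^n$. The latter space has dimension at most $n(1+|\cF|\varepsilon)\dim W$, which is less than $(n+1)\dim W$ for small $\varepsilon$.

(2)$\Rightarrow$(3): This is the case $n=1$.

(3)$\Rightarrow$(4): Suppose that (4) fails, and let $I$ be a separable essential ideal. Ideals of $I$ are ideals of $A$, so Proposition~\ref{prop:pair} applies to $I$ and gives $a,s\in I$. Let $t,b\in A$ satisfy $at=sb$. For $z\in I$ we have $a(tz)=s(bz)$, and hence $tz=bz=0$. Since $I$ is essential, $t=b=0$.

(4)$\Rightarrow$(1): Let $I\ne0$ be an ideal whose irreducible representations have dimension at most $n$. Extend them to $A$ and pass to multiples of dimension $n!$. Together they define a homomorphism from $A$ to the $n!\times n!$ matrices over an algebra of bounded functions. Its kernel is $I^\perp$, so Lemma~\ref{lem:PI} applies.
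\end{proof}

\begin{example}
Let $X$ be an infinite metric space of bounded geometry. The compact operators on $\ell^2(X)$ form a separable essential ideal of the uniform Roe algebra $C^*_{\mathrm u}(X)$, and this ideal is simple and infinite-dimensional. Hence $C^*_{\mathrm u}(X)$ is never algebraically amenable. Its dense translation subalgebra, on the other hand, is algebraically amenable whenever $X$ is amenable \cite[Section~6]{ALLW1}.
\end{example}

\begin{example}\label{ex:nonsep}
Let $A$ be the unitization of the compact operators on a non-separable Hilbert space. It has no nonzero subhomogeneous ideal. However, finitely many compact operators always have a common kernel vector. The projection onto that vector spans an invariant subspace of $A$, so $A$ is algebraically amenable.
\end{example}

\subsection{The Ore condition}

An element of a ring is \emph{regular} if it is neither a left nor a right zero-divisor. A unital ring satisfies the right \emph{Ore condition} if for every $a$ and every regular $s$ there are $b$ and a regular $t$ with $at=sb$. For a $C^*$-algebra the involution shows that the left and right conditions agree.

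\begin{theorem}\label{thm:Ore}
Let $A$ be a separable unital $C^*$-algebra, and let $J$ be the ideal generated by its subhomogeneous ideals. Then $A$ satisfies the Ore condition if and only if $J$ is essential.
\end{theorem}

\begin{proof}
Suppose first that $I=J^\perp$ is nonzero. It has no nonzero subhomogeneous ideal, so Proposition~\ref{prop:pair} gives $a,s\in I$. Let $k$ be strictly positive in $I^\perp$, and put $s'=s+k$. If $s'b=0$, then $sb=kb=0$. The first equation gives $bI=0$, and the second then gives $b=0$. Being self-adjoint, $s'$ is regular. If $at=s'b$, then $a(tz)=s(bz)$ for all $z\in I$, so $tI=0$ and $t$ is not regular. Thus the Ore condition fails.

Now suppose that $J$ is essential, and let $a,s\in A$ with $s$ regular. We claim that every nonzero ideal of $A$ contains a nonzero ideal $I$ such that $s$ is invertible as a multiplier of $I$.

Indeed, it contains a nonzero subhomogeneous ideal, and hence a nonzero homogeneous one. Homogeneous $C^*$-algebras are locally trivial, so it contains an ideal $C_0(X,M_n(\C))$ with $X\ne\emptyset$. On this ideal $s$ acts as a bounded continuous matrix-valued function. The rank of this function is maximal on a nonempty open set, and its kernel projection is continuous there. Since $s$ is regular, the maximal rank is $n$. After shrinking $X$, the inverse of $s$ is bounded. This proves the claim.

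Let $(I_j)$ be a maximal family of mutually orthogonal nonzero ideals on which $s$ is invertible. It is countable by separability, and its sum is essential by the claim. Choose a strictly positive $t_j\in I_j$, and let $b_j\in I_j$ be the solution of $sb_j=at_j$. After scaling, $\|t_j\|,\|b_j\|\le2^{-j}$. Then $t=\sum_jt_j$ is strictly positive in an essential ideal, so it is regular, and $at=s\sum_jb_j$.
\end{proof}

In particular, no infinite-dimensional simple separable unital $C^*$-algebra has a classical ring of quotients. Finite von Neumann algebras always have one \cite{Ber82}.

\section{Rank functions and generic tuples}\label{sec:generic}

This section contains the main argument. Throughout, $R$ is a unital algebra with a faithful Sylvester matrix rank function. Thus $\rk$ assigns a number $\rk X\ge0$ to each rectangular matrix $X$ over $R$, in such a way that $\rk(1)=1$, that $\rk X=0$ exactly when $X=0$, and that
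\begin{gather*}
 \rk(XY)\le\min\{\rk X,\rk Y\}\;,\\
 \rk\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ge\rk\begin{pmatrix}X&0\\0&Y\end{pmatrix}=\rk X+\rk Y\;.
\end{gather*}
If $X$ has $p$ columns, we write $\nul X=p-\rk X$. We use two standard consequences of the axioms. The rank is subadditive over blocks of columns, and $XY=0$ implies $\rk Y\le\nul X$. In particular, a matrix of nullity zero acts injectively on $R^p$.

\subsection{Hall pencils}

A $q\times p$ \emph{pencil} in $m$ variables is a tuple $\Lambda=(\Lambda_1,\dots,\Lambda_m)$ of complex $q\times p$ matrices. For a tuple $x$ in an algebra we put $\Lambda(x)=\sum_i\Lambda_i\otimes x_i$.

\begin{definition}
The pencil $\Lambda$ is a \emph{Hall pencil} if
\[
 \dim(\Lambda_1E+\dots+\Lambda_mE)>\dim E
\]
for every nonzero subspace $E\subset\C^p$.
\end{definition}

This is the strict version of the linear Hall condition that governs noncommutative rank \cite{FR04}. Since Grassmannians are complete, the Hall pencils of a given size form a Zariski open set.

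\begin{lemma}\label{lem:Hall}
Let $x=(x_1,\dots,x_m)$ be a tuple in an algebra $S$. Suppose that $\Lambda(x)$ acts injectively on columns over $S$ for every Hall pencil $\Lambda$. Then
\begin{equation}\label{eq:expansion}
 \dim(x_1W+\dots+x_mW)\ge(m-1)\dim W
\end{equation}
for every finite-dimensional subspace $W\subset S$.
\end{lemma}

\begin{proof}
Let $W$ be a counterexample of least dimension $p$, with basis $w_1,\dots,w_p$. The complex $m\times p$ matrices $\lambda$ with $\sum_{i,j}\lambda_{ij}x_iw_j=0$ form a space of dimension
\[
 q=mp-\dim\sum_ix_iW>p\;.
\]
Choose a basis $\lambda^1,\dots,\lambda^q$ of this space and set $(\Lambda_i)_{aj}=\lambda^a_{ij}$. Then $\Lambda(x)$ annihilates the nonzero column $(w_j)_j$. It remains to show that $\Lambda$ is a Hall pencil.

Let $E\subset\C^p$ have dimension $k\ge1$. Let $E^\circ$ be its annihilator for the standard bilinear form, and let $W'=\{\sum_j\alpha_jw_j:\alpha\in E^\circ\}$. A vector $c\in\C^q$ annihilates $\sum_i\Lambda_iE$ exactly when all rows of $\sum_ac_a\lambda^a$ lie in $E^\circ$. These vectors therefore correspond to the kernel of the natural map $(W')^m\to\sum_ix_iW'$. By the minimality of $W$, this kernel has dimension at most $\dim W'=p-k$. Hence $\dim\sum_i\Lambda_iE\ge q-(p-k)>k$.
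\end{proof}

On large complex matrices, a Hall pencil fails to be injective only in large codimension. The proof is the familiar parameter count for generic dimension expanders (cf., \cite{Rei24}).

\begin{lemma}\label{lem:matrices}
Let $\Lambda$ be a $q\times p$ Hall pencil, let $e\ge0$, and let $N\ge p^2+e+1$. Then there are $y^{(0)},\dots,y^{(e)}\in M_N(\C)^m$ such that $\Lambda(\sum_kt_ky^{(k)})$ is injective for all nonzero $t\in\C^{e+1}$.
\end{lemma}

\begin{proof}
Let $v\in\C^p\otimes\C^N$ be a tensor of rank $k\ge1$, and let $E\subset\C^p$ be its $k$-dimensional support. The linear map $y\mapsto\Lambda(y)v$ has image $(\sum_i\Lambda_iE)\otimes\C^N$. So the equation $\Lambda(y)v=0$ imposes at least $(k+1)N$ independent conditions on $y$. The tensors of rank $k$ form a variety of dimension at most $kN+p^2$. It follows that the closed cone of those $y$ for which $\Lambda(y)$ is not injective has codimension at least $N-p^2\ge e+1$. A general subspace of dimension $e+1$ meets this cone only at the origin.
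\end{proof}

\subsection{Semicontinuity of the nullity}

Over a field the next proposition follows from the vanishing of minors. We replace minors by a F\o lner argument in a coordinate ring. The normalized ranks in the proof are of the kind used to define natural extensions of rank functions in \cite{Jai19}.

\begin{proposition}\label{prop:Zariski}
Let $P$ be a $q\times p$ matrix of polynomials in central variables $z_1,\dots,z_n$ with coefficients in $R$. For every $\eta>0$, the set
\[
 \Sigma=\{z\in\C^n:\nul P(z)\ge\eta\}
\]
is Zariski closed.
\end{proposition}

\begin{proof}
Let $X$ be an irreducible component of the Zariski closure of $\Sigma$, so that $\Sigma\cap X$ is dense in $X$. Let $z_0\in X$. We must show that $\rk P(z_0)\le p-\eta$.

Let $d$ be the degree of $P$. Let $F_k\subset\C[X]$ be the space of restrictions of polynomials of degree at most $k$, and put $f_k=\dim F_k$. Multiplication by $P$ is a map $R^p\otimes F_k\to R^q\otimes F_{k+d}$. Denote its matrix by $P_k$. The rank of $P_k$ does not depend on the choice of bases in $F_k$ and $F_{k+d}$.

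By density, there are $f_{k+d}$ points of $\Sigma\cap X$ such that evaluation at these points is an isomorphism $F_{k+d}\to\C^{f_{k+d}}$. After composition with this isomorphism, $P_k$ factors through the direct sum of the values of $P$ at these points. Therefore
\begin{equation}\label{eq:upper}
 \rk P_k\le f_{k+d}\,(p-\eta)\;.
\end{equation}

Now let $\mathfrak m\subset\C[X]$ be the maximal ideal of $z_0$. Its powers have zero intersection, since $\C[X]$ is a Noetherian domain. Choose a basis of $F_k$ adapted to the $\mathfrak m$-adic filtration, and extend it to an adapted basis of $F_{k+d}$. If a basis element $\varphi\in F_k$ lies in $\mathfrak m^j$, then for $v\in R^p$ we have
\[
 P(v\otimes\varphi)-P(z_0)v\otimes\varphi\ \in\ R^q\otimes(F_{k+d}\cap\mathfrak m^{j+1})\;.
\]
Delete from $P_k$ the rows belonging to basis elements outside $F_k$. What remains is block triangular, with $f_k$ diagonal blocks equal to $P(z_0)$. Hence
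\begin{equation}\label{eq:lower}
 \rk P_k\ge f_k\rk P(z_0)\;.
\end{equation}
Since $f_k$ is eventually a polynomial in $k$, we have $f_{k+d}/f_k\to1$. The claim follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\subsection{Generic tuples}

We now name the property of a subalgebra that will replace the presence of large matrix algebras. It concerns one pencil at a time and allows an error.

\begin{definition}\label{def:rich}
A subalgebra $B\subset R$ is \emph{rich} if the following holds. Let $\Gamma$ be a pencil, in any number $r$ of variables, which is injective at some point of $M_N(\C)^r$ for some $N\ge1$. Then for every $\eta>0$ there is $b\in B^r$ with $\nul\Gamma(b)<\eta$.
\end{definition}

Fix $m\ge2$, a size $q\times p$, and $0<\eta\le1$. Let $\cH$ be the set of $q\times p$ Hall pencils in $m$ variables, and define the exceptional set
\begin{equation}\label{eq:exceptional}
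 \cE_{q,p,\eta}=\{x\in B^m:\nul\Lambda(x)\ge\eta\text{ for some }\Lambda\in\cH\}\;.
\end{equation}

\begin{proposition}\label{prop:thin}
Suppose that $B$ is rich. Then there is a finite-dimensional subspace $Y\subset B^m$ such that, for every $x\in B^m$, the set $\{y\in Y:x+y\in\cE_{q,p,\eta}\}$ is contained in a proper algebraic subset of $Y$.
\end{proposition}

\begin{proof}
We may assume that $\cH\ne\emptyset$. Put $e=mpq$, so that $\dim\cH=e$.

\emph{Step 1: each $\Lambda_0\in\cH$ has a Zariski neighbourhood $U$ for which there is a subspace $Y_U\subset B^m$ of dimension $e+1$ with}
\begin{equation}\label{eq:local}
 \nul\Lambda(y)<\eta\qquad\text{for all }\Lambda\in U\text{ and }0\ne y\in Y_U\;.
\end{equation}
For a pencil $\Lambda$, an integer $n\ge1$ and tuples $\mathbf y=(y^{(0)},\dots,y^{(e)})$, define a block matrix $\Gamma_{\Lambda,n}(\mathbf y)$ as follows. Its block rows are indexed by the monomials $t^\nu$ of degree $n-1$ in $t_0,\dots,t_e$, and its block columns by the monomials $t^\mu$ of degree $n$. The $(\nu,\mu)$ block is $\Lambda(y^{(k)})$ if $t^\mu=t_kt^\nu$, and is zero if $t^\nu$ does not divide $t^\mu$. This is a pencil in the components of $\mathbf y$.

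Take complex matrices $\mathbf y$ as in Lemma~\ref{lem:matrices} for $\Lambda_0$. The transpose of $\sum_kt_k\Lambda_0(y^{(k)})$ defines a map of graded modules $\C[t]^{qN}\to\C[t]^{pN}$ which is surjective at every $t\ne0$. By the Nullstellensatz its cokernel vanishes in some degree $n\ge1$. The part of this map with values in degree $n$ is the transpose of $\Gamma_{\Lambda_0,n}(\mathbf y)$. Thus $\Gamma_{\Lambda_0,n}$ is injective at a tuple of complex matrices.

Since $B$ is rich, there are tuples $\mathbf b=(b^{(0)},\dots,b^{(e)})$ in $B^m$ such that $\nul\Gamma_{\Lambda_0,n}(\mathbf b)<\eta$. By Proposition~\ref{prop:Zariski}, the set
\[
 U=\{\Lambda\in\cH:\nul\Gamma_{\Lambda,n}(\mathbf b)<\eta\}
\]
is Zariski open. For $0\ne t\in\C^{e+1}$, put $b(t)=\sum_kt_kb^{(k)}$ and let $\tau_n$ be the column of all monomials of degree $n$ evaluated at $t$. Then
\[
 \Gamma_{\Lambda,n}(\mathbf b)\,(\tau_n\otimes I_p)=\tau_{n-1}\otimes\Lambda(b(t))\;,
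\]
and the right-hand side has rank at most $\rk\Lambda(b(t))$. The complex matrix $\tau_n\otimes I_p$ has rank $p$, so it can be completed to an invertible one. Subadditivity over columns now gives
\[
 \nul\Lambda(b(t))\le\nul\Gamma_{\Lambda,n}(\mathbf b)<\eta\qquad(\Lambda\in U)\;.
\]
In particular $b(t)\ne0$, because $\nul\Lambda(0)=p\ge\eta$. So $Y_U=\{b(t):t\in\C^{e+1}\}$ has the required properties.

\emph{Step 2: the dimension count.} Finitely many of the sets $U$ cover $\cH$. Let $Y$ be the sum of the corresponding spaces $Y_U$, and fix $x\in B^m$. For $\Lambda\in\cH$, the set
\[
 Z_\Lambda=\{(\sigma,y)\in\C\times Y:\nul\Lambda(\sigma x+y)\ge\eta\}
\]
is a cone, and it is closed by Proposition~\ref{prop:Zariski}. By \eqref{eq:local}, it meets one of the $(e+1)$-dimensional subspaces $\{0\}\times Y_U$ only at the origin. Hence $\dim Z_\Lambda\le\dim Y-e$, and the slice $\sigma=1$ of $Z_\Lambda$ is empty or has dimension at most $\dim Y-e-1$.

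These slices are the fibres over $\cH$ of the set
\[
 Z=\{(\Lambda,y)\in\cH\times Y:\nul\Lambda(x+y)\ge\eta\}\;,
\]
which is Zariski closed in $\cH\times Y$, again by Proposition~\ref{prop:Zariski}. Therefore $\dim Z\le\dim Y-1$, and the projection of $Z$ to $Y$ is not Zariski dense.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $B\subset R$ be a rich subalgebra which is a Fr\'echet algebra. Suppose that, for every $m\ge2$, all the sets $\cE_{q,p,\eta}\subset B^m$ have the Baire property. Then a comeagre set of tuples $x\in B^m$ satisfies $\nul\Lambda(x)=0$ for every Hall pencil $\Lambda$. Such a tuple satisfies \eqref{eq:expansion} for all finite-dimensional $W\subset R$. In particular, $B$ is not algebraically amenable.
\end{theorem}

\begin{proof}
Fix $q,p,\eta$ and take $Y$ as in Proposition~\ref{prop:thin}. Being finite-dimensional, $Y$ has a topological complement $Y'$ in $B^m$. Every section of $\cE_{q,p,\eta}\subset Y'\times Y$ in the direction of $Y$ is nowhere dense. Since $Y$ is second countable and $\cE_{q,p,\eta}$ has the Baire property, the Kuratowski--Ulam theorem \cite[Chapter~15]{Oxt80} shows that $\cE_{q,p,\eta}$ is meagre. Taking the union over all $q$, all $p$ and $\eta=1,\frac12,\frac13,\dots$ proves the first assertion. The second follows from Lemma~\ref{lem:Hall}.

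By Baire's theorem there is such a tuple with $m=3$. If $W$ were $(\{x_1,x_2,x_3\},\frac14)$-F\o lner, we would have
\[
 2\dim W\le\dim(x_1W+x_2W+x_3W)\le\tfrac74\dim W\;,
\]
which is impossible.
\end{proof}

\section{Tracial algebras and domains}\label{sec:applications}

It remains to check the two hypotheses of Theorem~\ref{thm:generic}, richness and the Baire property. We do so first for the rank function of a trace and then for that of a skew field.

\subsection{Subalgebras of finite von Neumann algebras}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and write $\Tr$ for the unnormalized trace on matrices over $M$. If $\rk X$ denotes the trace of the support projection of $X^*X$, then $\rk$ is a faithful Sylvester matrix rank function on $M$.

\begin{theorem}\label{thm:tracial}
Suppose that $M$ is of type II$_1$. Let $B\subset M$ be a weak$^*$-dense subalgebra which is a Fr\'echet algebra, continuously included in $L^2(M,\tau)$. Then the conclusions of Theorem~\ref{thm:generic} hold for $B\subset M$.
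\end{theorem}

\begin{proof}
We first recall why the nullity is upper semicontinuous for the $2$-norm. Let $\|X_n-X\|_2\to0$ and $\delta>0$. Let $P$ be the spectral projection of $|X|$ for $[\delta,\infty)$, and let $Q_n$ be the kernel projection of $X_n$. Then
\[
 \delta^2\Tr(P\wedge Q_n)\le\|X(P\wedge Q_n)\|_2^2\le\|X-X_n\|_2^2\;,
\]
while $\Tr P\le\Tr(P\wedge Q_n)+\rk X_n$. So $\Tr P\le\liminf_n\rk X_n$, and letting $\delta\to0$ gives $\rk X\le\liminf_n\rk X_n$.

Next we show that $B$ is rich. Since $M$ is of type II$_1$, it contains a unital copy of $M_N(\C)$ for every $N$. A pencil $\Gamma$ as in Definition~\ref{def:rich} therefore has nullity zero at some tuple in $M$. The subspace $B$ is weakly dense in $L^2(M,\tau)$, and hence norm dense. By semicontinuity, $\nul\Gamma(b)<\eta$ for any sufficiently close tuple $b$ in $B$.

Finally, the set $\{(\Lambda,x):\nul\Lambda(x)\ge\eta\}$ is closed in $\cH\times B^m$, where $\cH$ now has the Euclidean topology. Since $\cH$ is $\sigma$-compact, its projection $\cE_{q,p,\eta}$ is an $F_\sigma$ set, and so has the Baire property.
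\end{proof}

\begin{corollary}\label{cor:vN}
A von Neumann algebra is algebraically amenable if and only if it has a nonzero direct summand of finite type I.
\end{corollary}

\begin{proof}
If there is such a summand, there is one of type I$_n$ with $n$ finite, and Lemma~\ref{lem:PI} applies. Otherwise the algebra $M$ is the sum of a part of type II$_1$ and a properly infinite part. So it contains the hyperfinite II$_1$ factor $\mathcal R$ as a unital von Neumann subalgebra. By Theorem~\ref{thm:tracial} there is $x\in\mathcal R^3$ such that $\Lambda(x)^*\Lambda(x)$ has full support for every Hall pencil $\Lambda$. The support is the same when computed over $M$, so $\Lambda(x)$ acts injectively on columns over $M$. By Lemma~\ref{lem:Hall}, $\dim\sum_ix_iW\ge2\dim W$ for every finite-dimensional $W\subset M$.
\end{proof}

\begin{remark}
A II$_1$ factor satisfies condition (2) of Theorem~\ref{thm:alternative}, by a count of von Neumann dimensions. Corollary~\ref{cor:vN} therefore shows that the implication (2)$\Rightarrow$(1) there also needs a separability hypothesis.
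\end{remark}

\begin{corollary}\label{cor:simple}
A simple unital $C^*$-algebra, separable or not, is algebraically amenable if and only if it is finite-dimensional.
\end{corollary}

\begin{proof}
The ``if'' part is clear. Let $A$ be simple, unital, infinite-dimensional and algebraically amenable. By \cite[Theorem~1]{ALLW2}, every algebraically amenable unital $C^*$-algebra is a F\o lner $C^*$-algebra, and so $A$ has a tracial state $\tau$. By simplicity, $A$ embeds in the finite von Neumann algebra $M=\pi_\tau(A)''$. A summand of $M$ of type I would give a finite-dimensional representation of $A$, so $M$ is of type II$_1$. This contradicts Theorem~\ref{thm:tracial}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ be a discrete group, and let $\C G\subset B\subset L(G)$, where $B$ is a Fr\'echet algebra continuously included in $\ell^2(G)$. Then $B$ is algebraically amenable if and only if $G$ has a finite normal subgroup with virtually abelian quotient.
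\end{corollary}

\begin{proof}
Let $\Delta$ be the subgroup of elements with finitely many conjugates. By a theorem of Kaniuth \cite{Kan69} (see also \cite{Smi72}), $L(G)$ is of type II$_1$ unless $\Delta$ has finite index and finite commutator subgroup $\Delta'$. So if $B$ is algebraically amenable, Theorem~\ref{thm:tracial} shows that $\Delta'$ is a finite normal subgroup with virtually abelian quotient.

Conversely, let $N$ be such a subgroup, and let $e=|N|^{-1}\sum_{g\in N}g$. This is a central projection, and $B$ acts on the nonzero ideal $Be$ through $L(G)e\cong L(G/N)$. If $G_0\subset G/N$ is an abelian subgroup of index $n$, then $L(G/N)$ embeds in $M_n(L(G_0))$. Now apply Lemma~\ref{lem:PI}.
\end{proof}

\begin{example}
Let $\theta$ be irrational. The algebra of Laurent polynomials in unitaries $u,v$ with $vu=e^{2\pi i\theta}uv$ has quadratic growth, so it is algebraically amenable. It is weak$^*$-dense in the hyperfinite II$_1$ factor. By Theorem~\ref{thm:tracial}, the series in $u,v$ with summable, with rapidly decreasing, or with superexponentially decreasing coefficients each form an algebra that is not algebraically amenable.
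\end{example}

\subsection{Algebras without zero-divisors}

Here richness comes from Cohn's specialization lemma \cite[Section~6.2]{Coh95}, which we state for reference. Let $D$ be a skew field whose centre $Z$ is infinite, with $[D:Z]=\infty$. Let $D_Z\langle X\rangle$ be the ring obtained from $D$ by freely adjoining a set $X$ of variables that commute with $Z$. An $n\times n$ matrix over this ring is \emph{full} if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. The lemma asserts that every full matrix becomes invertible for some values of the variables in $D$.

\begin{theorem}\label{thm:domain}
A separable unital Fr\'echet algebra $B$ without zero-divisors is algebraically amenable if and only if it satisfies a polynomial identity.
\end{theorem}

\begin{proof}
If $B$ satisfies a polynomial identity, then by Posner's theorem it embeds in a matrix algebra over a field, and Lemma~\ref{lem:PI} applies.

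Suppose that $B$ is algebraically amenable and satisfies no polynomial identity. Let $a,b\in B$ be nonzero, and let $W$ be $(\{a,b\},\frac14)$-F\o lner. Then $aW$ and $bW$ both have dimension $\dim W$ and lie in a space of dimension less than $2\dim W$, so they intersect. Thus $B$ is a right Ore domain, as observed in \cite{Ele03}. Its skew field of fractions $D$ is infinite-dimensional over its centre $Z\supset\C$. We apply Theorem~\ref{thm:generic} with $R=D$ and the usual rank.

Let $\Gamma$ be a $q\times p$ pencil which is injective at a tuple of complex $N\times N$ matrices. Then $q\ge p$. Append $q-p$ columns whose entries are new variables. The resulting square matrix is invertible at some tuple of complex $N\times N$ matrices. This tuple defines a homomorphism $D_Z\langle X\rangle\to M_N(D)$, so the square matrix is full. By the specialization lemma, $\Gamma(d)$ has rank $p$ for some tuple $d$ in $D$. Write $d_i=b_is^{-1}$ with $b_i,s\in B$. Then $\Gamma(b)=\Gamma(d)s$ also has rank $p$. Hence $B$ is rich.

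Nullities over $D$ are integers. Clearing denominators, we see that $x\in\cE_{q,p,\eta}$ if and only if $\Lambda(x)w=0$ for some $\Lambda\in\cH$ and some nonzero $w\in B^p$. So $\cE_{q,p,\eta}$ is the projection of a Borel subset of the Polish space $\cH\times B^m\times B^p$. It is therefore analytic, and has the Baire property \cite[Section~21]{Kec95}. Theorem~\ref{thm:generic} now shows that $B$ is not algebraically amenable, a contradiction.
\end{proof}

\begin{example}
Let $\lambda\in\C^\times$ be an element of infinite order. The algebra of formal power series in variables $x,y$ with $yx=\lambda xy$ is a Noetherian domain that satisfies no polynomial identity. It is a separable Fr\'echet algebra for coefficientwise convergence. So it is not algebraically amenable, although it satisfies the Ore condition.
\end{example}

\end{document}
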